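\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\newcommand{\rr}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\LV}{\mathscr L}
\newcommand{\PV}{\mathscr P}
\newcommand{\E}{\mathscr E}
\newcommand{\DV}{\mathscr D_V}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\HMO}{\mathrm{HMO}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf\Large An energy proof of the Carleson characterization of\\ Schr\"odinger harmonic functions with BMO trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
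\maketitle

\begin{abstract}
Let $\LV=\cL+V$ be a Schr\"odinger operator on a $Q$-doubling Dirichlet metric space $X$ with an $L^2$-Poincar\'e inequality, where $V\in RH_q\cap A_\infty$. For $q\ge(Q+1)/2$, Jiang and Li proved that the solutions of $\partial_t^2u=\LV u$ on $X\times\rr_+$ for which $t|\nabla u|^2\dd\mu\dd t$ is a Carleson measure are exactly the Poisson integrals of $\BMO_\LV$ functions. We give a short proof, valid for all $q>\max\{1,Q/2\}$. The existence of the trace, the uniqueness of the solution and the Carleson estimate all come from differentiating a local $L^2$ norm of $u(\cdot,t)$ twice in $t$. The proof uses no Hardy or tent spaces, no pointwise regularity of solutions, and no derivative bounds for kernels.

\medskip\noindent
2020 \emph{Mathematics Subject Classification}. 35J10, 35J25, 42B35, 43A85.

\noindent
\emph{Key words and phrases}: Schr\"odinger equation, BMO, Carleson measure, energy estimate.
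\end{abstract}

\section{Introduction and main results}

Fefferman and Stein \cite{FS} characterized $\BMO(\rr^n)$ by the condition that $t|\nabla u|^2\dd x\dd t$ be a Carleson measure, where $u$ is the Poisson extension. Fabes, Johnson and Neri \cite{FJN} then showed that every harmonic function with this property is the extension of a BMO function. For $-\Delta+V$ with $V\in RH_q(\rr^n)$, $q\ge n$, the analogous result is due to Duong, Yan and Zhang \cite{DYZ}, with the adapted BMO space of \cite{DGMTZ} as the trace space. Jiang and Li \cite{JL} proved it on $Q$-doubling Dirichlet metric spaces for $q\ge(Q+1)/2$. More recently, Li, Li and Wu \cite{LLW} reached $q>\max\{1,Q/2\}$ on spaces whose lower dimension exceeds one.

The known approach recovers the trace indirectly. In \cite{JL}, H\"older regularity and a Liouville theorem are used to represent each translate $u(x,t+s)$ as a Poisson integral. The slices $u(\cdot,s)$ are then bounded in BMO through tent spaces and Hardy space duality, and the trace is their weak-$*$ limit. In \cite{LLW}, the regularity and Liouville theorems are improved by means of Green function estimates and mean value inequalities on $X\times\rr$. On $\rr^n$, duality can be replaced by a square function argument \cite[Lemma 3.5]{DYZ}, but the representation of the translates is still needed first. The same scheme is used for Dunkl operators in \cite{DL}. Our purpose is to show that local energy estimates give the trace directly, and the rest of the theorem with it.

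We work in the setting of \cite{JL}. The space $X$ is connected, separable, locally compact and metrizable, and $\mu$ is a Radon measure with full support. We are given a regular, strongly local Dirichlet form $\E(f,g)=\int_X\langle\nabla_xf,\nabla_xg\rangle\dd\mu$ admitting a carr\'e du champ, with domain $W^{1,2}(X)$ and non-negative generator $\cL$. Its intrinsic distance $d$ is assumed to be a complete metric that induces the topology of $X$. We then call $(X,d,\mu,\E)$ a complete Dirichlet metric space. For an open ball $B=B(x_B,r_B)$, write $\lambda B=B(x_B,\lambda r_B)$ and $g_B=\fint_Bg\dd\mu$. The doubling condition, with exponent $Q>1$, and the Poincar\'e inequality read
\begin{gather}
\mu(\lambda B)\le C\lambda^Q\mu(B)<\infty,\qquad\lambda\ge1,\tag{$D$}\\
\int_B|g-g_B|^2\dd\mu\le Cr_B^2\int_B|\nabla_xg|^2\dd\mu,\qquad g\in W^{1,2}(B).\tag{$P_2$}
\end{gather}

Let $0\le V\in L^1_\loc(X)$, $V\not\equiv0$. The conditions $V\in RH_q(X)$ and $V\in A_\infty(X)$ mean, respectively, that uniformly over all balls
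\[
\Big(\fint_BV^q\dd\mu\Big)^{1/q}\le CV_B,\qquad
V_B\Big(\fint_BV^{-\frac1{p-1}}\dd\mu\Big)^{p-1}\le C\quad\text{for some }p>1.
\]
Since $RH_\infty\subset RH_q$, we may take $q<\infty$. The operator $\LV=\cL+V$ is the form sum, with form domain $\DV=W^{1,2}(X)\cap L^2(V\dd\mu)$, and $\PV_t=e^{-t\sqrt\LV}$. Set
\[
m(B):=r_B^2V_B,\qquad\rho(x):=\sup\{r>0:\ m(B(x,r))\le1\},
\]
so that $\rho$ is Shen's critical function \cite{Sh}. The space $\BMO_\LV(X)$ consists of those $f\in L^1_\loc(X)$ for which
\[
\|f\|_{\BMO_\LV}:=\sup_{r_B<\rho(x_B)}\fint_B|f-f_B|\dd\mu+\sup_{r_B\ge\rho(x_B)}\fint_B|f|\dd\mu<\infty.
\]

Write $\nabla=(\nabla_x,\partial_t)$, and let $\iint$ denote integration over $X\times\rr_+$ against $\dd\mu\dd t$. A function $u\in W^{1,2}_\loc(X\times\rr_+)$ is \emph{$\LV_+$-harmonic} if $Vu$ is locally integrable and
\begin{equation}\label{weak}
\iint\big(\langle\nabla u,\nabla\phi\rangle+Vu\phi\big)=0
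\end{equation}
for every compactly supported Lipschitz function $\phi$ on $X\times\rr_+$. (The Sobolev condition has to be local, as the example $X=\rr^n$, $V=1$, $\PV_t1=e^{-t}$ shows.) Such a function belongs to $\HMO_\LV(X\times\rr_+)$ if
\[
\|u\|_{\HMO_\LV}^2:=\sup_B\int_0^{r_B}\fint_Bt|\nabla u|^2\dd\mu\dd t<\infty.
\]

\begin{theorem}\label{main}
Let $(X,d,\mu,\E)$ be a complete Dirichlet metric space in which $(D)$ and $(P_2)$ hold, and let $V\in RH_q(X)\cap A_\infty(X)$ with $q>\max\{1,Q/2\}$.

{\rm(i)} Every $u\in\HMO_\LV(X\times\rr_+)$ has the form $u(\cdot,t)=\PV_tf$ with $f\in\BMO_\LV(X)$, and
\[
\|f\|_{\BMO_\LV}\le C\|u\|_{\HMO_\LV}.
\]

{\rm(ii)} For every $f\in\BMO_\LV(X)$, the function $u(\cdot,t)=\PV_tf$ belongs to $\HMO_\LV(X\times\rr_+)$, and
\[
\|u\|_{\HMO_\LV}\le C\|f\|_{\BMO_\LV}.
\]
The constant $C$ does not depend on $u$ or $f$.
\end{theorem}

As $(Q+1)/2>\max\{1,Q/2\}$, this contains \cite[Theorem 1.1]{JL}, endpoint included, as well as \cite[Theorem B]{LLW}.

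The proof rests on the second derivative of $t\mapsto\int_X\varphi^2|u(\cdot,t)-a|^2\dd\mu$, where $\varphi$ is a cutoff function and $a$ is a constant. The main point is to apply this computation to the solution $u(x,t+h)-u(x,t)$. Its potential energy is controlled by $\partial_tu$ alone, whatever $V\ge0$ may be. This produces a trace $f$ with
\[
\int_B|u(\cdot,h)-f|^2\dd\mu\le C\int_0^{6h}\int_{4B}t|\nabla u|^2\dd\mu\dd t,\qquad0<h\le r_B,
\]
from which the BMO bound is read off. The same computation, applied to $u-\PV_tf$, leads to $u=\PV_tf$. Applied to $\PV_tf$, it gives (ii) for the whole gradient at once.

The individual tools are not new. Comparing boundary values with square functions by integration by parts is classical; see, for example, \cite{DJK,KKPT}. Trading a $t$-derivative for a power of $t$ by Caccioppoli's inequality is common for $t$-independent equations; see \cite{AAAHK}. The iteration of the Fefferman--Phong and Caccioppoli inequalities goes back to Shen \cite{Sh}. Zhang \cite[Lemma 2.8]{Zh} uses it to prove a Liouville theorem on $X$, and Proposition \ref{unique} below is a half-space version of that argument. For (ii), an energy estimate for $\nabla_x\PV_tf$ and a bound for $1-\PV_t1$ already occur in \cite[Section 5]{JL}.

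We use no result of \cite{JL} or \cite{LLW}. Besides the basic calculus of Dirichlet forms \cite{FOT} and of semigroups, we quote three standard facts, none of which involves $V$.
\begin{itemize}
\item[(F1)] Closed balls are compact. Lipschitz functions $g$ belong to $W^{1,2}_\loc(X)$, with $|\nabla_xg|\le\operatorname{Lip}g$, and those with compact support are dense in $W^{1,2}(X)$; see \cite{St1} and \cite[Section 2]{KZ}.
\item[(F2)] One has $e^{-s\cL}1=1$, and the kernel of $e^{-s\cL}$ is at most $C\mu(B(x,\sqrt s))^{-1}e^{-d(x,y)^2/(Cs)}$; see \cite{St1,St2,St3}.
\item[(F3)] The John--Nirenberg inequality: $\sup_B(\fint_B|f-f_B|^2\dd\mu)^{1/2}\le C\sup_B\fint_B|f-f_B|\dd\mu$; see \cite[Chapter 3]{BB}.
\end{itemize}

Section 2 contains two lemmas on the potential and the energy estimates. Section 3 bounds the size of Poisson integrals. Parts (i) and (ii) are proved in Sections 4 and 5. The hypotheses of Theorem \ref{main} are in force throughout, and $C$ depends only on the constants in them. Without loss of generality, all functions are real valued.

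\section{Preliminaries and energy estimates}

\subsection{The potential and the critical function}

H\"older's inequality and the $A_\infty$ condition give
\begin{equation}\label{Ap}
\Big(\frac{\mu(E)}{\mu(B)}\Big)^p\le C\,\frac{\int_EV\dd\mu}{\int_BV\dd\mu}\qquad\text{for measurable }E\subset B.
\end{equation}
In particular, the measure $V\dd\mu$ is doubling.

\begin{lemma}\label{scale}
There are $\delta\in(0,1)$ and $\kappa>0$ such that, whenever $B'\subset B$ and $r_{B'}\le r_B$,
\begin{equation}\label{m}
C^{-1}(r_{B'}/r_B)^\kappa\,m(B)\le m(B')\le C(r_{B'}/r_B)^\delta\,m(B).
\end{equation}
Moreover, $m(B(x,R))\to\infty$ as $R\to\infty$, $0<\rho(x)<\infty$, and
\begin{equation}\label{small}
m(B(y,r))\le C(r/\rho(x))^\delta\qquad\text{if }d(x,y)<2\rho(x)\text{ and }r\le2\rho(x).
\end{equation}
\end{lemma}

\begin{proof}
We have $B\subset B(x_{B'},2r_B)$, so the lower bound in \eqref{m} follows from the doubling of $V\dd\mu$. By H\"older's inequality, $RH_q$ and $(D)$,
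\[
V_{B'}\le\Big(\frac{\mu(B)}{\mu(B')}\fint_BV^q\dd\mu\Big)^{1/q}\le C(r_B/r_{B'})^{Q/q}V_B.
\]
This is the upper bound, with $\delta=\min\{1/2,\,2-Q/q\}$. It shows that $m(B(x,r))$ tends to $0$ as $r\to0$ and to $\infty$ as $r\to\infty$, so $0<\rho(x)<\infty$. By left continuity in $r$, $m(B(x,\rho(x)))\le1$. Hence $m(B(x,4\rho(x)))\le C$, and \eqref{small} follows from \eqref{m} with $B=B(x,4\rho(x))$.
\end{proof}

The next lemma is a local form of the Fefferman--Phong inequality; compare \cite{Sh}.

\begin{lemma}\label{FP}
If $m(B)\ge1$ and $g\in W^{1,2}_\loc(X)$, then
\[
\int_{2B}g^2\dd\mu\le Cr_B^2\Big(\int_{2B}|\nabla_xg|^2\dd\mu+\int_BVg^2\dd\mu\Big).
\]
\end{lemma}

\begin{proof}
Let $E=\{x\in B:V(x)\ge\gamma V_B\}$. By \eqref{Ap}, $\mu(B\setminus E)\le(C\gamma)^{1/p}\mu(B)$. Fix $\gamma>0$ so small that $\mu(E)\ge\mu(B)/2$. Then
\[
\int_{2B}g^2\dd\mu\le\int_{2B}|g-g_{2B}|^2\dd\mu+C\mu(E)|g_{2B}|^2\le C\int_{2B}|g-g_{2B}|^2\dd\mu+C\int_Eg^2\dd\mu.
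\]
Now use $(P_2)$ and the inequality $r_B^2V\ge\gamma$ on $E$.
\end{proof}

\subsection{Energy estimates for the Schr\"odinger equation}

In this subsection, only $0\le V\in L^1_\loc(X)$ is required of the potential. We begin with Caccioppoli's inequality and its routine consequences.

\begin{lemma}\label{basic}
Let $u$ be $\LV_+$-harmonic.

{\rm(i)} For every compactly supported Lipschitz function $\psi$ on $X\times\rr_+$,
\begin{equation}\label{cacc}
\iint\psi^2(|\nabla u|^2+Vu^2)=-2\iint\psi u\langle\nabla u,\nabla\psi\rangle\le4\iint u^2|\nabla\psi|^2.
\end{equation}

{\rm(ii)} Limits in $L^2_\loc(X\times\rr_+)$ of $\LV_+$-harmonic functions are $\LV_+$-harmonic. In particular, $\partial_tu$ is $\LV_+$-harmonic.

{\rm(iii)} For every compactly supported Lipschitz function $\varphi$ on $X$, the map $t\mapsto\varphi u(\cdot,t)$ is smooth from $\rr_+$ to $\DV$. For $t>0$ and compactly supported $g\in\DV$,
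\begin{equation}\label{slice}
\int_Xg\,\partial_t^2u\dd\mu=\int_X\big(\langle\nabla_xu,\nabla_xg\rangle+Vug\big)\dd\mu.
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $\phi\in W^{1,2}(X\times\rr_+)$ have compact support. If $\phi$ is bounded, then by (F1) and truncation it is the limit, in $W^{1,2}$ and almost everywhere, of uniformly bounded Lipschitz functions supported in a fixed compact set. So \eqref{weak} holds for $\phi$. Let $T_k$ denote truncation at the levels $\pm k$. Taking $\phi=\psi^2T_ku$ and noting that $VuT_ku\uparrow Vu^2$, we obtain the equality in \eqref{cacc}. The inequality follows from it by Cauchy--Schwarz. In particular $Vu^2$ is locally integrable. Testing with $T_k\phi$ therefore extends \eqref{weak} to all compactly supported $\phi\in W^{1,2}$ with $V\phi^2\in L^1$.

(ii) By \eqref{cacc} applied to differences, the convergence also holds in $W^{1,2}_\loc$ and in $L^2_\loc(V\dd\mu\dd t)$, so \eqref{weak} passes to the limit. The function $\partial_tu$ is the limit of the $\LV_+$-harmonic functions $(u(x,t+h)-u(x,t))/h$ as $h\downarrow0$.

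(iii) By (i) and (ii), $\varphi\,\partial_t^ku\in L^2_\loc(\rr_+;\DV)$ for every $k\ge0$. Hence $\varphi u$ has a smooth representative, which we always use. Testing \eqref{weak} with $\zeta(t)g(x)$, $\zeta\in C_c^\infty(\rr_+)$, gives \eqref{slice}.
\end{proof}

We fix two families of cutoff functions. For a ball $B$, let $\varphi_B=\min\{1,(3-2d(x_B,\cdot)/r_B)_+\}$. It equals $1$ on $B$, has compact support in $2B$, and satisfies $|\nabla_x\varphi_B|\le2/r_B$. For $h>0$, let $\eta_h(t)=\eta(t/h)$, where $\eta$ is smooth and non-increasing, $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$.

\begin{proposition}\label{energy}
Let $u$ be $\LV_+$-harmonic and let $B$ be a ball of radius $r$.

{\rm(i)} If $0<s<h\le r$, then
\[
\int_Bu(\cdot,s)^2\dd\mu\le C\int_0^{2h}\int_{2B}\Big(t|\nabla u|^2+tVu^2+\frac{u^2}h\Big)\dd\mu\dd t.
\]

{\rm(ii)} For every $a\in\rr$,
\[
\int_0^r\fint_Bt|\nabla u|^2\dd\mu\dd t\le C\sup_{0<t<2r}\fint_{2B}|u(\cdot,t)-a|^2\dd\mu+Ca^2m(2B).
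\]

{\rm(iii)} If $u(\cdot,t)\to0$ in $L^2(2B)$ as $t\to0$, then
\[
\int_0^r\int_B(|\nabla u|^2+Vu^2)\dd\mu\dd t\le\frac C{r^2}\int_0^{2r}\int_{2B}u^2\dd\mu\dd t.
\]
\end{proposition}

\begin{proof}
Let $\varphi=\varphi_B$ and $F(t)=\frac12\int_X\varphi^2|u(\cdot,t)-a|^2\dd\mu$. By \eqref{slice} with $g=\varphi^2(u-a)$,
\[
F''=\int_X\varphi^2\big(|\nabla u|^2+Vu(u-a)\big)\dd\mu+2\int_X\varphi(u-a)\langle\nabla_xu,\nabla_x\varphi\rangle\dd\mu.
\]
Young's inequality therefore gives
\begin{equation}\label{key}
\Big|F''-\int_X\varphi^2\big(|\nabla u|^2+Vu(u-a)\big)\dd\mu\Big|\le\frac12\int_X\varphi^2|\nabla u|^2\dd\mu+\frac8{r^2}\int_{2B}|u-a|^2\dd\mu.
\end{equation}
For $0<s<h\le r$, put $\theta(t)=(t-s)\eta_h(t)$. On $[s,2h]$ we have $0\le\theta\le t$ and $|\theta''|+\theta/r^2\le C/h$. Two integrations by parts give
\begin{equation}\label{parts}
\int_s^{2h}\theta F''\dd t=F(s)+\int_s^{2h}\theta''F\dd t.
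\end{equation}

(i) Take $a=0$ and insert in \eqref{parts} the upper bound for $F''$ given by \eqref{key}.

(ii) Take $h=r$ and insert the lower bound instead. Since $u(u-a)\ge-a^2/4$,
\[
\int_s^r(t-s)\int_B|\nabla u|^2\dd\mu\dd t\le C\sup_{0<t<2r}\int_{2B}|u(\cdot,t)-a|^2\dd\mu+Ca^2r^2\int_{2B}V\dd\mu.
\]
Let $s\to0$ and divide by $\mu(B)$.

(iii) Take $a=0$. Since $F\ge0$ and $F(0+)=0$, the mean value theorem provides $s_k\to0$ with $F'(s_k)\ge0$. For $s_k<r$,
\[
\int_{s_k}^{2r}\eta_rF''\dd t=-F'(s_k)+\int_{s_k}^{2r}\eta_r''F\dd t\le\frac C{r^2}\int_0^{2r}F\dd t.
\]
Insert the lower bound for $F''$ and let $k\to\infty$.
\end{proof}

\section{Poisson kernel and Poisson integrals}

Let $V_k=\min\{V,k\}$. By monotone convergence of forms \cite{Si}, $e^{-s(\cL+V_k)}\to e^{-s\LV}$ strongly. Together with Trotter's formula, this shows that $0\le e^{-s\LV}g\le e^{-s\cL}g$ for $g\ge0$. The subordination formula
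\begin{equation}\label{sub}
\PV_t=\frac t{2\sqrt\pi}\int_0^\infty e^{-t^2/(4s)}e^{-s\LV}\frac{\mathrm ds}{s^{3/2}}
\end{equation}
then shows that $\PV_t$ has a kernel $p_t\ge0$, and that $\PV_t1\le1$. Outside $L^2(X)$, the operator $\PV_t$ is defined by this kernel.

\begin{lemma}\label{kernel}
{\rm(i)} For every ball $B$ and every $t>0$, almost everywhere on $2B$,
\[
\PV_t(|g|\one_{X\setminus4B})\le\frac{Ct}{r_B}\sum_{j\ge3}2^{-j}\fint_{2^jB}|g|\dd\mu.
\]

{\rm(ii)} For $x\in X$ and $t>0$, one has $0\le1-\PV_t1\le C(t/\rho(x))^\delta$ almost everywhere on $B(x,2\rho(x))$.
\end{lemma}

\begin{proof}
(i) Let $\ell=d(x,y)>0$. By \eqref{sub}, (F2) and $(D)$,
\[
p_t(x,y)\le\frac{Ct}{\mu(B(x,\ell))}\int_0^\infty\Big(1+\frac\ell{\sqrt s}\Big)^Qe^{-\ell^2/(Cs)}\frac{\mathrm ds}{s^{3/2}}\le\frac{Ct}{\ell\,\mu(B(x,\ell))}.
\]
It remains to sum over the annuli $2^jB\setminus2^{j-1}B$.

(ii) For $g\in L^2(X)$ with $0\le g\le1$, Duhamel's formula gives
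\[
e^{-s\cL}g-e^{-s(\cL+V_k)}g=\int_0^se^{-\tau\cL}\big(V_ke^{-(s-\tau)(\cL+V_k)}g\big)\dd\tau\le\int_0^se^{-\tau\cL}V\dd\tau.
\]
By (F2) and the doubling of $V\dd\mu$, summation over annuli gives $e^{-\tau\cL}V(y)\le CV_{B(y,\sqrt\tau)}$. Let $k\to\infty$ and then $g\uparrow1$. For $s\le\rho(x)^2$ and almost every $y\in B(x,2\rho(x))$, we deduce from \eqref{small} that
\[
1-e^{-s\LV}1(y)\le C\int_0^sm(B(y,\sqrt\tau))\frac{\mathrm d\tau}\tau\le C\Big(\frac{\sqrt s}{\rho(x)}\Big)^\delta.
\]
For $s>\rho(x)^2$ the resulting bound is trivial. Insert it in \eqref{sub}; the integral converges because $\delta<1$.
\end{proof}

\begin{proposition}\label{poisson}
Let $f\in\BMO_\LV(X)$. Then $\PV_tf$ is $\LV_+$-harmonic, and $\PV_tf\to f$ in $L^2_\loc(X)$ as $t\to0$. Given a ball $B$, let $a=f_B$ if $r_B<\rho(x_B)$, and $a=0$ otherwise. Then
\begin{equation}\label{size}
\sup_{0<t<2r_B}\fint_{2B}|\PV_tf-a|^2\dd\mu+a^2m(2B)\le C\|f\|_{\BMO_\LV}^2.
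\end{equation}
\end{proposition}

\begin{proof}
Assume $\|f\|_{\BMO_\LV}=1$. The mean oscillation of $f$ on any ball is at most $2$, so $|f_{2^jB}-f_B|\le Cj$. As $|f_B-a|\le1$, (F3) gives
\begin{equation}\label{JN}
\Big(\fint_{2^jB}|f-a|^2\dd\mu\Big)^{1/2}\le Cj,\qquad j\ge1.
\end{equation}
Since $\PV_t$ is a contraction on $L^2(X)$, Lemma \ref{kernel}(i) implies that for every $g\in L^2_\loc(X)$,
\begin{equation}\label{local}
\Big(\fint_{2B}(\PV_t|g|)^2\dd\mu\Big)^{1/2}\le C\Big(\fint_{4B}g^2\dd\mu\Big)^{1/2}+\frac{Ct}{r_B}\sum_{j\ge3}2^{-j}\fint_{2^jB}|g|\dd\mu.
\end{equation}

Fix $x_0\in X$ and let $f_k=f\one_{B(x_0,k)}\in L^2(X)$. By the spectral theorem, $\PV_tf_k$ is $\LV_+$-harmonic and is continuous in $L^2(X)$ for $t\ge0$, with value $f_k$ at $t=0$. By \eqref{JN} and \eqref{local}, $\PV_tf$ is well defined and $\PV_tf_k\to\PV_tf$ in $L^2_\loc(X)$, uniformly for bounded $t$. In view of Lemma \ref{basic}(ii), this proves the first two assertions.

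The same two estimates give $\fint_{2B}|\PV_t(f-a)|^2\dd\mu\le C$ for $t<2r_B$. This is \eqref{size} if $r_B\ge\rho(x_B)$. Otherwise, let $j$ be the least integer with $2^jr_B\ge\rho(x_B)$. Then $|a|\le|f_{2^jB}|+Cj\le Cj$. By Lemma \ref{kernel}(ii) and \eqref{small}, on $2B\times(0,2r_B)$ we have
\[
|a|(1-\PV_t1)\le Cj2^{-j\delta}\le C,\qquad a^2m(2B)\le Cj^22^{-j\delta}\le C.
\]
Since $\PV_tf-a=\PV_t(f-a)-a(1-\PV_t1)$, \eqref{size} follows.
\end{proof}

\section{From HMO to BMO}

We first construct the trace.

\begin{proposition}\label{trace}
Let $u\in\HMO_\LV(X\times\rr_+)$. As $t\to0$, $u(\cdot,t)$ converges in $L^2_\loc(X)$ to a function $f$. For every ball $B$ and $0<h\le r_B$,
\begin{equation}\label{tr}
\int_B|u(\cdot,h)-f|^2\dd\mu\le C\int_0^{6h}\int_{4B}t|\nabla u|^2\dd\mu\dd t\le C\mu(B)\|u\|_{\HMO_\LV}^2.
\end{equation}
\end{proposition}

\begin{proof}
Denote the double integral in \eqref{tr} by $I(h)$. Then $I(h)\le\mu(6B)\|u\|^2_{\HMO_\LV}$, and $I(h)\downarrow0$ as $h\downarrow0$. We shall apply Proposition \ref{energy}(i) to the $\LV_+$-harmonic function
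\[
w(x,t)=u(x,t+h)-u(x,t).
\]
Clearly $\int_0^{2h}\int_{2B}t|\nabla w|^2\dd\mu\dd t\le4I(h)$. For $t<2h$ we have $|w(x,t)|\le\int_t^{3h}|\partial_\tau u(x,\tau)|\dd\tau$. Hardy's inequality
\[
\int_0^\infty t^k\Big(\int_t^\infty g(\tau)\dd\tau\Big)^2\dd t\le4\int_0^\infty t^{k+2}g(t)^2\dd t,\qquad k=0,1,
\]
used for each fixed $x$, therefore gives
\begin{align*}
\int_0^{2h}\int_{2B}\frac{w^2}h\dd\mu\dd t&\le\frac4h\int_0^{3h}\int_{2B}t^2|\partial_tu|^2\dd\mu\dd t\le12I(h),\\
\int_0^{2h}\int_{2B}tVw^2\dd\mu\dd t&\le4\int_0^{3h}\int_{2B}t^3V|\partial_tu|^2\dd\mu\dd t.
\end{align*}
To bound the last integral, apply \eqref{cacc} to $\partial_tu$ with $\psi=(t-\epsilon)_+^{3/2}\eta_{3h}(t)\varphi_{2B}(x)$. Since $h\le r_B$, we have $|\nabla\psi|^2\le Ct\one_{4B\times(0,6h)}$. Letting $\epsilon\to0$, we see that this integral is at most $CI(h)$. Proposition \ref{energy}(i) now yields
\begin{equation}\label{cauchy}
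\int_B|u(\cdot,s+h)-u(\cdot,s)|^2\dd\mu\le CI(h),\qquad0<s<h\le r_B.
\end{equation}
In particular, $\|u(\cdot,\tau)-u(\cdot,s)\|_{L^2(B)}^2\le CI(\tau)$ whenever $0<2s<\tau\le r_B$. Hence $u(\cdot,s)$ is Cauchy in $L^2(B)$ as $s\to0$. Letting $s\to0$ in \eqref{cauchy} gives \eqref{tr}.
\end{proof}

Above the critical scale, the gradient of a solution controls the solution itself.

\begin{lemma}\label{large}
If $u$ is $\LV_+$-harmonic and $B$ is a ball of radius $r$ with $m(B)\ge1$, then
\[
\int_{r/2}^r\int_Bu^2\dd\mu\dd t\le Cr^2\int_{r/4}^{2r}\int_{2B}|\nabla u|^2\dd\mu\dd t.
\]
\end{lemma}

\begin{proof}
Let $\zeta=\eta_r-\eta_{r/4}$, which equals $1$ on $[r/2,r]$ and vanishes outside $[r/4,2r]$. Let $A$ and $G$ be the norms of $\zeta u$ and $|\nabla u|$ in $L^2(2B\times(r/4,2r))$; both are finite. The equality in \eqref{cacc}, with $\psi=\zeta\varphi_B$, gives
\[
\int_0^\infty\int_B\zeta^2Vu^2\dd\mu\dd t\le Cr^{-1}AG.
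\]
Apply Lemma \ref{FP} to $\zeta(t)u(\cdot,t)$ and integrate in $t$. We get $A^2\le Cr^2G^2+CrAG$, and hence $A\le CrG$.
\end{proof}

The following uniqueness statement will identify $u$ with the Poisson integral of its trace.

\begin{proposition}\label{unique}
Let $w$ be $\LV_+$-harmonic, with $w(\cdot,t)\to0$ in $L^2_\loc(X)$ as $t\to0$. Suppose that, for some $x_0\in X$ and $N>0$,
\[
M(R):=\int_0^R\int_{B(x_0,R)}w^2\dd\mu\dd t=O(R^N)\qquad\text{as }R\to\infty.
\]
Then $w=0$.
\end{proposition}

\begin{proof}
Let $0<\epsilon<1/2$. Cover $B(x_0,R)$ by the balls $B_i$ of radius $\epsilon R$ centered at the points of a maximal $\epsilon R$-separated subset of $B(x_0,R)$. The balls $2B_i$ lie in $B(x_0,2R)$, and by $(D)$ their overlap is bounded independently of $\epsilon$ and $R$. By Lemma \ref{scale}, there is $R_\epsilon$ such that
\[
m(B_i)\ge C^{-1}\epsilon^\kappa m(B(x_0,2R))\ge1\qquad\text{for }R\ge R_\epsilon.
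\]
For such $R$, Lemma \ref{FP} on each $B_i$, followed by Proposition \ref{energy}(iii), gives
\[
M(R)\le C\epsilon^2R^2\int_0^R\int_{B(x_0,2R)}(|\nabla w|^2+Vw^2)\dd\mu\dd t\le C_0\epsilon^2M(4R),
\]
where $C_0$ is independent of $\epsilon$. Choose $\epsilon$ with $C_0\epsilon^2\le4^{-N-1}$. Then, for every $R\ge R_\epsilon$, we have $M(R)\le4^{-(N+1)k}M(4^kR)\to0$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
By homogeneity, we may assume that $\|u\|_{\HMO_\LV}\le1$. Let $f$ be the trace given by Proposition \ref{trace}, and let $B$ be a ball of radius $r$. We use \eqref{tr} and average over $h\in(r/2,r)$. By $(P_2)$,
\[
\fint_B|f-f_B|^2\dd\mu\le C+Cr^2\fint_{r/2}^r\fint_B|\nabla_xu|^2\dd\mu\dd t\le C.
\]
If $m(B)\ge1$, Lemma \ref{large} gives in the same way
\[
\fint_Bf^2\dd\mu\le C+2\fint_{r/2}^r\fint_Bu^2\dd\mu\dd t\le C.
\]
When $r\ge\rho(x_B)$ we have $m(2B)>1$, and so $\fint_Bf^2\dd\mu\le C\fint_{2B}f^2\dd\mu\le C$. Thus $\|f\|_{\BMO_\LV}\le C$.

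By Propositions \ref{poisson} and \ref{trace}, $w=u-\PV_tf$ is $\LV_+$-harmonic and tends to $0$ in $L^2_\loc(X)$ as $t\to0$. Let $B=B(x_0,R)$ with $R\ge\rho(x_0)$, and let $0<t<R$. By \eqref{tr}, the bound just proved, and \eqref{size} with $a=0$,
\[
\int_Bw(\cdot,t)^2\dd\mu\le3\int_B\big(|u(\cdot,t)-f|^2+f^2+|\PV_tf|^2\big)\dd\mu\le C\mu(B).
\]
Hence $M(R)=O(R^{Q+1})$, and Proposition \ref{unique} shows that $u(\cdot,t)=\PV_tf$.
\end{proof}

\section{From BMO to HMO}

The converse needs no further estimate.

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
By Proposition \ref{poisson}, $u(\cdot,t)=\PV_tf$ is $\LV_+$-harmonic. Given a ball $B$, choose $a$ as in that proposition. Proposition \ref{energy}(ii) and \eqref{size} give
\[
\int_0^{r_B}\fint_Bt|\nabla u|^2\dd\mu\dd t\le C\sup_{0<t<2r_B}\fint_{2B}|\PV_tf-a|^2\dd\mu+Ca^2m(2B)\le C\|f\|_{\BMO_\LV}^2.\qedhere
\]
\end{proof}

\begin{remark}
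The exponent $(Q+1)/2$ arises in \cite{JL} because $V$ is treated as a potential on $X\times\rr$. Here the Poincar\'e and Fefferman--Phong inequalities are applied only on the slices $X\times\{t\}$, so the extra dimension plays no role. Moreover, Proposition \ref{trace} holds for every non-negative $V\in L^1_\loc(X)$, with a constant independent of $V$.
\end{remark}

\end{document}
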